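# Cores of metric Lie algebras and the classification in index 4

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the indecomposable metric Lie algebras of index 4; the previous limit was index 3. The proof rests on a reduction valid in every index $n$. A metric Lie algebra without simple ideals is determined by an integer, a semi-simple module of a reductive Lie algebra, and a *core* of dimension at most $n(n+3)/2$. This bound is sharp. For each $n$ the cores form finitely many effectively computable families, the largest of which has $n^4/12+O(n^3)$ parameters. For $n\le4$ we list them.

## 1 Introduction

The subject of this paper is the classification of metric Lie algebras by their index. A metric Lie algebra is a real Lie algebra of finite dimension together with a non-degenerate ad-invariant symmetric bilinear form. Its index is the largest dimension of a negative definite subspace, and isomorphisms are required to be isometric. It suffices to treat those which are indecomposable as orthogonal sums of ideals. Such an algebra is simple or has no simple ideal.

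Medina [M85] settled index 1. Index 2 is due to Baum, Kath and Olbrich [BK03, KO04]. Developing an idea of Bérard Bergery, Kath and Olbrich [KO06] found a cohomological classification scheme and used it to settle index 3; see also the survey [KO08]. Other classifications bound the dimension: 10 in the nilpotent case [K07], 13 in the non-solvable case [BE14], and 7 in the solvable case over general fields [BR26]. We know of no classification in index 4.

The scheme of [KO06], recalled in Section 2, describes a metric Lie algebra by a Lie algebra $\mathfrak l$, an orthogonal module of unbounded dimension, and a pair of forms $(\alpha,\gamma)$. In Section 3 we split off canonically the part of the module that $\alpha$ does not reach, and then a central summand of $\mathfrak l$. What remains is the core (Theorem 3.1). Splittings of this kind occur for abelian $\mathfrak l$ in [KO04] and case by case in [KO06]; here they are established for all $\mathfrak l$. Since cores have bounded dimension, every index admits a finite list of families (Theorem 3.2). It also follows that one can decide whether a given $\mathfrak l$ occurs in the scheme.

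For solvable $\mathfrak l$ we encode a core by a symmetric tensor and a 3-form. This makes the quadratic cocycle condition linear, and in Section 4 we find all solvable cores of index at most 4. The nilpotent ones of dimension at most 10 fall under [K07], and those of index at most 3 under [KO04, KO06].

The main result is Theorem 5.1, the classification in index 4. As in index 3, it consists of normal forms together with lists of weights taken modulo an explicit linear group. For $n\ge5$ we prove that a finite list exists and can be computed, but we do not produce it.

## 2 Balanced quadratic extensions

Everything in this section is taken from [KO06], whose results we number as in the arXiv version of December 2003.

A *datum* $D=(\mathfrak l,\mathfrak a,\alpha,\gamma)$ consists of a Lie algebra $\mathfrak l$, a semi-simple orthogonal module $(\rho,\mathfrak a)$, and forms $\alpha\in Z^2(\mathfrak l,\mathfrak a)$, $\gamma\in C^3(\mathfrak l)$ with $d\gamma=\frac12\langle\alpha\wedge\alpha\rangle$. It defines a metric Lie algebra $\mathfrak d(D)=\mathfrak l^*\oplus\mathfrak a\oplus\mathfrak l$ without simple ideals. The inner product is that of $\mathfrak a$ plus the dual pairing. The brackets are $[\mathfrak l^*,\mathfrak l^*\oplus\mathfrak a]=0$, the coadjoint action of $\mathfrak l$ on $\mathfrak l^*$, and

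$$[L,L']=\gamma(L,L',\cdot)+\alpha(L,L')+[L,L']_{\mathfrak l},$$
$$[L,A]=\rho(L)A-\langle A,\alpha(L,\cdot)\rangle,\qquad [A,A']=\langle\rho(\cdot)A,A'\rangle .$$

The index of $\mathfrak d(D)$, also called the index of $D$, is $\dim\mathfrak l+\operatorname{ind}\mathfrak a$. For $\tau\in C^1(\mathfrak l,\mathfrak a)$ and $\sigma\in C^2(\mathfrak l)$ one declares

$$(\alpha,\gamma)\sim\big(\alpha+d\tau,\ \gamma+d\sigma+\langle(\alpha+\tfrac12d\tau)\wedge\tau\rangle\big).\tag{2.1}$$

An isomorphism of data is a Lie algebra isomorphism together with a compatible isometry of modules which identifies the equivalence classes.

Put $R_0=\mathfrak l$, and let $R_{j+1}$ be the smallest $\mathfrak l$-submodule of $R_j$ with semi-simple quotient. The ideal $R_1$ is the intersection of $\mathfrak l'$ with the radical. It acts trivially on semi-simple modules, and $\mathfrak l/R_1$ is reductive. A datum is *balanced* if the following conditions hold for all $j\ge1$.

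- $(A_0)$ The centre of $\mathfrak d(D)$ projects to zero in $\mathfrak l$. That is, there are no $0\ne K\in\mathfrak z(\mathfrak l)\cap\ker\rho$, $\Phi\in\mathfrak a$, $\Psi\in\mathfrak l^*$ such that for all $L,V\in\mathfrak l$
$$\alpha(L,K)=\rho(L)\Phi,\qquad\gamma(L,K,V)=-\langle\Phi,\alpha(L,V)\rangle+\Psi([L,V]).$$
- $(B_0)$ The $\mathfrak a^{\mathfrak l}$-component of $\alpha$ maps the kernel of the bracket $\Lambda^2\mathfrak l\to\mathfrak l$ onto a non-degenerate subspace.
- $(A_j)$ No minimal ideal $\mathfrak k\subset R_j$ admits linear maps $\Phi:\mathfrak k\to\mathfrak a$ and $\Psi:\mathfrak k\to R_j^*$ such that for all $L\in\mathfrak l$, $K\in\mathfrak k$, $V\in R_j$
$$\alpha(L,K)=\rho(L)\Phi(K)-\Phi([L,K]),\tag{2.2}$$
$$\gamma(L,K,V)=-\langle\Phi(K),\alpha(L,V)\rangle+\Psi(K)([L,V])+\Psi([L,K])(V).$$
- $(B_j)$ The largest submodule $\mathfrak b_j\subset\mathfrak a$ such that some $\Phi:R_j\to\mathfrak a$ solves (2.2) modulo $\mathfrak b_j^\perp$ for all $K\in R_j$ is non-degenerate.

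**Theorem 2.1** ([KO06], Theorem 4.1 and Propositions 2.2, 2.3, 3.4, 4.1, 5.1, 5.2).

(a) *Every metric Lie algebra without simple ideals is isomorphic to $\mathfrak d(D)$ for a balanced datum $D$, which is unique up to isomorphism.*

(b) *A direct sum of data is balanced if and only if its summands are. For balanced $D$, the algebra $\mathfrak d(D)$ is decomposable if and only if $D$ is isomorphic to a non-trivial direct sum.*

(c) *Inner automorphisms fix all equivalence classes.*

(d) *The classes with given $[\alpha]$ form an affine space over $H^3(\mathfrak l)/([\alpha]\cup H^1(\mathfrak l,\mathfrak a))$.*

(e) *If $s:\mathfrak l\to\mathfrak d(D)$ is a section with isotropic image, then the pair $\big([sL,sL']-s[L,L']\bmod\mathfrak l^*,\ \langle[sL,sL'],sL''\rangle\big)$ is equivalent to $(\alpha,\gamma)$.*

We use the Lie algebras

$$\mathfrak h(1)=\{[X,Y]=Z\},\qquad\mathfrak n(2)=\{[X,Y]=Z,\ [X,Z]=-Y\},$$
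$$\mathfrak r_{3,-1}=\{[X,Y]=Y,\ [X,Z]=-Z\},\qquad\mathfrak r_{3,-2}=\{[X,Y]=-2Y,\ [X,Z]=Z\}.$$

**Theorem 2.2** ([KO06], Propositions 6.1, 6.2). *Let $\mathfrak l$ be solvable and carry a balanced datum. If $\dim\mathfrak l'=1$, then $\mathfrak l\cong\mathfrak h(1)\oplus\mathbb R^k$. If $\dim\mathfrak l'=2$ and $\mathfrak l$ is not nilpotent, then $\mathfrak l$ is the sum of $\mathbb R^k$ and one of $\mathfrak n(2)$, $\mathfrak r_{3,-1}$, $\mathfrak r_{3,-2}$.*

## 3 Cores

### 3.1 The reduction

Let $N(\alpha)$ be the largest submodule $\mathfrak b\subset\mathfrak a$ for which $[\alpha]$ vanishes in $H^2(\mathfrak l,\mathfrak a/\mathfrak b^\perp)$. It exists because $\mathfrak a$ is semi-simple.

**Lemma 3.1.** *If the datum is balanced, then $N(\alpha)$ is non-degenerate.*

*Proof.* Every submodule is the orthogonal sum of its intersections with $\mathfrak a^{\mathfrak l}$ and $\mathfrak a_1=\rho(\mathfrak l)\mathfrak a$. A scalar 2-form is exact if and only if it vanishes on the kernel of the bracket. So $N(\alpha)\cap\mathfrak a^{\mathfrak l}$ is the orthogonal complement in $\mathfrak a^{\mathfrak l}$ of the subspace in $(B_0)$, and it is non-degenerate.

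Clearly $N(\alpha)\subset\mathfrak b_1$. Put $\mathfrak b=\mathfrak b_1\cap\mathfrak a_1$. By (2.2), the image of $[\alpha]$ in $H^2(\mathfrak l,\mathfrak b^*)$ comes from $H^2(\mathfrak l/R_1,\mathfrak b^*)$. This group is zero, since $\mathfrak l/R_1$ is reductive and $\mathfrak b^*$ is semi-simple without invariants [HS53]. Hence $N(\alpha)\cap\mathfrak a_1=\mathfrak b$, which is non-degenerate by $(B_1)$. ∎

**Definition 3.1.** A *core* is a balanced datum $\mathfrak c=(\mathfrak m,\mathfrak a,\alpha,\gamma)$ with $N(\alpha)=0$; the zero datum is allowed. Let $k\ge0$, and let $\mathfrak b$ be a semi-simple orthogonal module of $\mathfrak l=\mathfrak m\oplus\mathbb R^k$. We put
$$\mathfrak c[k,\mathfrak b]=(\mathfrak l,\ \mathfrak a\oplus\mathfrak b,\ \alpha,\ \gamma),$$
where $\mathfrak a,\alpha,\gamma$ are pulled back from $\mathfrak m=\mathfrak l/\mathbb R^k$. The index of this datum is $\operatorname{ind}\mathfrak c+k+\operatorname{ind}\mathfrak b$.

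**Theorem 3.1.** (a) *The datum $\mathfrak c[k,\mathfrak b]$ is balanced if and only if $\mathbb R^k$ acts faithfully on $\mathfrak b$. Every balanced datum is isomorphic to one of this form.*

(b) *Balanced data $\mathfrak c[k,\mathfrak b]$ and $\tilde{\mathfrak c}[\tilde k,\tilde{\mathfrak b}]$ are isomorphic if and only if there is an isomorphism $S:\mathfrak l\to\tilde{\mathfrak l}$ such that $S(\mathbb R^k)=\mathbb R^{\tilde k}$, $S^*\tilde{\mathfrak b}\cong\mathfrak b$ isometrically, and the induced map $\mathfrak m\to\tilde{\mathfrak m}$ belongs to an isomorphism of cores.*

*Proof.* Form $\mathfrak c[k,\mathfrak b]$ for an arbitrary datum $\mathfrak c$. For $j\ge1$ the ideals $R_j$ of $\mathfrak l$ and $\mathfrak m$ coincide. A solution of the equations in $(A_j)$ for $\mathfrak c$ is one for $\mathfrak c[k,\mathfrak b]$, and the converse follows by projecting $\Phi$ to $\mathfrak a$. The module $\mathfrak b_j$ grows by the summand $\mathfrak b$, and the subspace in $(B_0)$ is unchanged. So all conditions except $(A_0)$ hold for both data or for neither.

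The same projection shows that the $\mathfrak m$-component of a vector violating $(A_0)$ for $\mathfrak c[k,\mathfrak b]$ solves the equations of $(A_0)$ for $\mathfrak c$. A non-zero vector of $\mathbb R^k$ violates $(A_0)$ exactly when it acts trivially on $\mathfrak b$. This proves the first claim.

Now let $D$ be balanced. Put $\mathfrak b=N(\alpha)$ and $\mathfrak a=\mathfrak b^\perp$. By Lemma 3.1 and (2.1), we may assume that $\alpha$ takes values in $\mathfrak a$. Let $D'=(\mathfrak l,\mathfrak a,\alpha,\gamma)$, and let $\mathfrak k\subset\mathfrak z(\mathfrak l)$ be the projection of the centre of $\mathfrak d(D')$. It acts trivially on $\mathfrak a$. Elements of $\mathfrak k\cap\mathfrak l'$ lie in $R_1$ and so also act trivially on $\mathfrak b$. Thus $(A_0)$ for $D$ gives $\mathfrak k\cap\mathfrak l'=0$, and $\mathfrak l=\mathfrak m\oplus\mathfrak k$ for some ideal $\mathfrak m\supset\mathfrak l'$.

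Lift $\mathfrak k$ to the centre of $\mathfrak d(D')$. The annihilator of $\mathfrak l'$ in $\mathfrak l^*$ is central and restricts onto $\mathfrak k^*$. Adding elements of it, we make the lift isotropic, and we then extend it to an isotropic section. By Theorem 2.1(e), we may assume that $\alpha$ and $\gamma$ vanish whenever one argument lies in $\mathfrak k$.

Hence $D\cong\mathfrak c[\dim\mathfrak k,\mathfrak b]$ for a datum $\mathfrak c$ over $\mathfrak m$. It satisfies $(A_0)$ by the definition of $\mathfrak k$, the other conditions by the first paragraph, and $N(\alpha)=0$ by maximality of $\mathfrak b$. So $\mathfrak c$ is a core.

For (b), note that this construction applied to $\mathfrak c[k,\mathfrak b]$ returns $\mathfrak b$ and $\mathfrak k=\mathbb R^k$. It involves no choice. Indeed, if (2.1) relates two $\mathfrak a$-valued cocycles, then the $\mathfrak b$-component of $\tau$ is closed and contributes nothing. An isomorphism of data therefore respects $\mathfrak b$, $\mathfrak a$ and $\mathbb R^k$, and restricting it to $\mathfrak m\cong\mathfrak l/\mathbb R^k$ gives an isomorphism of cores. The converse follows by pulling back. ∎

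### 3.2 The size of cores

**Proposition 3.1.** *A core with $\dim\mathfrak m=m$ has $\dim\mathfrak a\le\binom m2$. Hence a core $\mathfrak c$ of index $n$ has $\dim\mathfrak d(\mathfrak c)\le n(n+3)/2$. Equality occurs for every $n\ge2$.*

*Proof.* Let $\mathfrak s$ be a Levi subalgebra, and let $\mathfrak h$ be a Cartan subalgebra of the centraliser of $\mathfrak s$ in the radical. Then $\mathfrak m=\mathfrak s+\mathfrak h+R_1$. Since $\mathfrak s\oplus\mathfrak h$ acts trivially on cohomology, we can choose $\alpha$ to be $\mathfrak s$-invariant and in the generalised null space of $\mathfrak h$.

The image of $\alpha:\Lambda^2\mathfrak m\to\mathfrak a$ is then $\mathfrak s$-stable, and its complexification is spanned by generalised weight vectors of $\mathfrak h$. As $\mathfrak h$ acts semi-simply on $\mathfrak a$ and $R_1$ acts trivially, the image is a submodule. Its orthogonal complement lies in $N(\alpha)=0$, so $\alpha$ is onto.

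For equality take $\mathfrak m=\mathbb R^n$, $\mathfrak a=\Lambda^2\mathbb R^n$ with its Euclidean product and trivial action, $\alpha=\mathrm{id}$ and $\gamma=0$. ∎

**Theorem 3.2.** *For every $n$ there are finitely many semi-algebraic families of data, parametrised by open cubes, which contain each core of index $n$ exactly once up to isomorphism. There is an algorithm that computes them. The largest number $p(n)$ of parameters satisfies*
$$\frac{n^2(n^2-13)}{12}\le p(n)\le\frac{n^4}{12}+O(n^3).$$

*Proof.* By Proposition 3.1, cores of index $n$ are given by structure constants in finitely many affine spaces. Being a core and being isomorphic are expressed by quantifying over subspaces and linear maps of bounded dimension. They are therefore semi-algebraic conditions. A semi-algebraic equivalence relation has a semi-algebraic set of representatives [D98, Ch. 6], which we decompose into cells. These steps are effective [BPR06].

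Consider the symmetric form $G=\langle\alpha(\cdot,\cdot),\alpha(\cdot,\cdot)\rangle$ on $\Lambda^2\mathfrak m$. With $\alpha$ chosen as in the previous proof, $G$ determines $\mathfrak a=\Lambda^2\mathfrak m/\ker G$ and $\alpha$, and $\mathfrak s,\mathfrak h$ then determine $\rho$. The bracket, $\gamma$, $\mathfrak s$ and $\mathfrak h$ account for $O(n^3)$ parameters. They prescribe the image of $G$ under the alternation $S^2\Lambda^2\mathfrak m^*\to\Lambda^4\mathfrak m^*$, whose kernel has dimension $m^2(m^2-1)/12$. This gives the upper bound.

For $\mathfrak m=\mathbb R^n$, $n\ge2$, the positive definite $G$ form a non-empty open subset of this kernel. With $\gamma=0$ they define cores of index $n$, which are isomorphic only if they are conjugate under $GL_n$. This gives the lower bound. ∎

Kath and Olbrich call $\mathfrak l$ admissible if it carries a balanced datum. By Theorem 3.1 this means that $\mathfrak l\cong\mathfrak m\oplus\mathbb R^k$ with $\mathfrak m$ the Lie algebra of a core. So admissibility is an effectively computable semi-algebraic condition on the structure constants.

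### 3.3 Decomposability

**Lemma 3.2.** *Let $\mathfrak c[k,\mathfrak b]$ have index at least 2 and $\mathfrak l\neq0$.*

(a) *Suppose that $\mathfrak c$ is zero or indecomposable. Then $\mathfrak c[k,\mathfrak b]$ is balanced and indecomposable if and only if $\mathfrak b^{\mathfrak l}=0$ and there is no splitting of the following kind: $\mathfrak l=\mathfrak l_1\oplus\mathfrak l_2$ with non-zero ideals and $\mathfrak l_2\subset\mathbb R^k$, and $\mathfrak b=\mathfrak b'\oplus\mathfrak b''$ orthogonally with $\mathfrak l_2\mathfrak b'=\mathfrak l_1\mathfrak b''=0$.*

(b) *The datum $\mathfrak c[0,\mathfrak b]$ is indecomposable if and only if $\mathfrak b^{\mathfrak l}=0$ and $\mathfrak b$ does not split in this way along a non-trivial decomposition of $\mathfrak c$.*

*Proof.* Invariants in $\mathfrak b$, or a splitting as described, decompose the datum. In (a), the absence of both forces $\mathbb R^k$ to act faithfully: otherwise a line in the kernel can serve as $\mathfrak l_2$, the case $\mathfrak l=\mathbb R$, $\mathfrak b=0$ having index 1.

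Conversely, suppose that the datum is a non-trivial sum, and write the summands as $\mathfrak c_1[k_1,\mathfrak b']$ and $\mathfrak c_2[k_2,\mathfrak b'']$. Restriction to the summands shows that $\mathfrak c_1\oplus\mathfrak c_2$ is a core. Theorem 3.1(b) then gives $\mathfrak c\cong\mathfrak c_1\oplus\mathfrak c_2$, $\mathbb R^k=\mathbb R^{k_1}\oplus\mathbb R^{k_2}$ and $\mathfrak b=\mathfrak b'\oplus\mathfrak b''$. A summand with zero Lie algebra yields invariants in $\mathfrak b$. Otherwise we obtain the stated splitting, since in (a) one of the $\mathfrak c_i$ is zero. ∎

## 4 Solvable cores of index at most 4

### 4.1 Weight spaces

In this section $\mathfrak m$ is solvable and $N(\alpha)=0$. The basis dual to $X,Y,Z,T$ is written $x,y,z,t$. We omit wedge signs between these letters, and $\iota_K$ denotes insertion of $K$.

For $\mu\in H^1(\mathfrak m)\otimes\mathbb C$ put $H^p_\mu=H^p(\mathfrak m,\mathbb C_\mu)$. We have $\mathfrak a_{\mathbb C}=\bigoplus E_\mu$, and the bilinear extension of the inner product pairs $E_\mu$ with $E_{-\mu}$. Write $\alpha=\sum\beta_iA_i$ with weight vectors $A_i$, and define
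$$\omega=\sum\langle A_i,A_j\rangle\,[\beta_i]\cdot[\beta_j]\ \in\ \sum_\mu H^2_\mu\cdot H^2_{-\mu},$$
where the dot is the symmetric product.

The condition $N(\alpha)=0$ says that pairing with $\alpha$ embeds each $E_{-\mu}$ in $H^2_\mu$. A symmetric tensor determines its support and a non-degenerate form on it. Hence *the real tensors $\omega$ correspond bijectively to the isomorphism classes of pairs $(\mathfrak a,[\alpha])$ with $N(\alpha)=0$*. Three kinds of terms will occur.

- $\pm\beta^2$ stands for a trivial line of sign $\pm$.
- $\lvert\beta\rvert^2=\beta\cdot\bar\beta$, with $\mu$ imaginary, stands for $\mathfrak a=\mathbb C$, $\rho=\mu$, $\alpha=\beta$.
- $\beta\cdot\beta'$, with real weights $\pm\mu\ne0$, stands for a plane of index 1.

The *cup condition* $[\alpha]\cup[\alpha]=0$ is linear in $\omega$. A Euclidean module has only imaginary weights, zero included.

For a core we let $H\subset GL(H^1(\mathfrak m))$ be the group generated by $-1$ and the maps induced by automorphisms of the core. The tables give $H$ up to the factor $-1$. If an automorphism $S$ satisfies $S^*\alpha=\alpha'+d\theta$, then (2.1) gives
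$$(S^*\alpha,S^*\gamma)\sim\big(\alpha',\ S^*\gamma-\langle(\alpha'+\tfrac12d\theta)\wedge\theta\rangle\big).\tag{4.1}$$

Minimal ideals correspond to common eigenvectors. So $(A_j)$, $j\ge1$, fails exactly when there are $0\neq K\in R_j\otimes\mathbb C$ with $[L,K]=\kappa(L)K$, $\Phi\in\mathfrak a_{\mathbb C}$ and $\Psi\in R_j^*\otimes\mathbb C$ such that
$$\alpha(L,K)=(\rho(L)-\kappa(L))\Phi,\tag{4.2}$$
$$\gamma(L,K,V)=-\langle\Phi,\alpha(L,V)\rangle+\Psi([L,V]+\kappa(L)V)\quad(V\in R_j).\tag{4.3}$$
We call $K$ *detected* if (4.2) has no solution. A detected vector violates no $(A_j)$, including $(A_0)$.

**Lemma 4.1.** (a) *If $R_j=\mathbb RK$ with $j\geq1$, then $(A_j)$ holds if and only if $K$ is detected.*

(b) *All $(B_j)$, $j\geq 0$, hold if $\mathfrak a$ is Euclidean, or if $\mathfrak m$ is abelian or one of $\mathfrak h(1),\mathfrak n(2),\mathfrak r_{3,-1},\mathfrak r_{3,-2}$.*

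*Proof.* (a) Given (4.2), equation (4.3) reads $0=\kappa(L)(\langle\Phi,\Phi\rangle+2\Psi(K))$, which can be solved for $\Psi$.

(b) The Euclidean case is clear. Condition $(B_0)$ follows from $N(\alpha)=0$, and $\mathfrak b_j=\mathfrak a$ whenever $R_j=0$. For the four named algebras, $R_2=0$ and the map $H^2(\mathfrak m/\mathfrak m',\cdot)\to H^2(\mathfrak m,\cdot)$ is zero on semi-simple modules. Hence $\mathfrak b_1=N(\alpha)=0$. ∎

A Cartan subalgebra acts trivially on cohomology. So $H^*_\mu$ is computed by the forms of generalised weight $\mu$, that is, those supported on tuples of generalised eigenvectors whose weights add up to $\mu$. We always choose representatives among them. By Theorem 2.1(c) and the conjugacy of Cartan subalgebras, only automorphisms preserving the chosen one matter.

Call $\mathfrak m$ *diagonal* if $\mathfrak m=\mathfrak m_0\ltimes\mathfrak n$, where both factors are abelian and $\mathfrak m_0$ acts semi-simply without the weight zero. Then $R_1=\mathfrak n$, $R_2=0$, and
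$$H^*_\mu=\Lambda\mathfrak m_0^*\otimes(\Lambda\mathfrak n_{\mathbb C}^*)_\mu .$$
Automorphisms preserving $\mathfrak m_0$ preserve these representatives, so (4.1) has no correction term.

**Lemma 4.2.** *Let $\mathfrak m$ be diagonal and $K\in\mathfrak n_{\mathbb C}$ an eigenvector. Then $K$ is detected if and only if $\iota_K\alpha\ne0$. If $\iota_K\alpha=0$ and $E_\kappa=0$, then $K$ violates $(A_1)$ if and only if $\iota_K\gamma=0$.*

*Proof.* For $L\in\mathfrak n$ the right side of (4.2) is zero. For $L\in\mathfrak m_0$ it has no component in $E_\kappa$, while the left side lies in $E_\kappa$. So (4.2) means that $\iota_K\alpha=0$ and $\Phi\in E_\kappa$.

Now let $\Phi=0$. The right side of (4.3) vanishes for $L\in\mathfrak n$, and also for $L\in\mathfrak m_0$ and $V$ of weight $-\kappa$. As $\gamma$ has weight zero, these values determine $\iota_K\gamma$. Conversely, if $\iota_K\gamma=0$, take $\Psi=0$. ∎

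In each application below, $E_\kappa=0$ for the undetected $K$ in question. In Propositions 4.1–4.6, different rows and parameter values give non-isomorphic cores unless stated otherwise.

### 4.2 The case $\dim\mathfrak m\le3$

Put $\eta=y+iz$. Where two indices are listed, the second belongs to the minus sign.

**Proposition 4.1.** *The non-zero solvable cores of index at most 4 with $\dim\mathfrak m\le3$ are the following.*

| $\mathfrak m$ | $\omega$ | $\gamma$ | index | $H$ |
|---|---|---|---|---|
| $\mathbb R^2$ | $\pm(xy)^2$ | $0$ | 2, 3 | $\det=\pm1$ |
| $\mathbb R^3$ | $0$ | $xyz$ | 3 | $SL_3$ |
| | $(xy)^2\pm(xz)^2$ | $0$ | 3, 4 | $x\mapsto px$, and $p^{-1}O(y^2\pm z^2)$ modulo $x$ |
| | $(xy)^2+(xz)^2\pm(yz)^2$ | $0$ | 3, 4 | $O(\pm x^2+y^2+z^2)$ |
| $\mathfrak h(1)$ | $\pm(xz)^2$ | $0$ | 3, 4 | $x\mapsto px$, $y\mapsto qy+sx$, $p^2q=\pm1$ |
| | $(xz)^2\pm(yz)^2$ | $0$ | 3, 4 | $O(x^2\pm y^2)$ |
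| $\mathfrak n(2)$ | $0$ | $\pm xyz$ | 3 | $1$ |
| | $\lvert x\eta\rvert^2$ | $0$ | 3 | $1$ |
| | $\pm(yz)^2+r\lvert x\eta\rvert^2$, $r\ge0$ | $0$ | 3, 4 | $1$ |
| $\mathfrak r_{3,-1}$ | $0$ | $xyz$ | 3 | $1$ |
| | $\pm(yz)^2$ | $0$ | 3, 4 | $1$ |
| | $xy\cdot xz$ | $0$ | 4 | $1$ |
| | $(yz)^2+r\,xy\cdot xz$, $r>0$ | $0$ | 4 | $1$ |
| $\mathfrak r_{3,-2}$ | $xz\cdot yz$ | $0$ | 4 | $1$ |

*Proof.* Condition $(A_0)$ excludes $\mathfrak m=\mathbb R$, and Theorem 2.2 leaves the listed algebras. The cup condition is void. If $\mathfrak m$ is three-dimensional and unimodular and $\omega\ne0$, then Poincaré duality and Theorem 2.1(d) allow us to take $\gamma=0$.

For abelian $\mathfrak m$, rank and signature determine the orbit of $\omega$. Condition $(A_0)$ excludes exactly $\omega=\gamma=0$ and, for $\mathbb R^3$, rank one.

For $\mathfrak h(1)$ we have $H^2=\langle xz,yz\rangle$. So $\omega$ is given by some $Q\in S^2\langle x,y\rangle$, on which $g\in GL_2$ acts by $Q\mapsto(\det g)^2g^*Q$. The vector $Z$ is detected if and only if $Q\ne0$.

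The other three algebras are diagonal.

- For $\mathfrak n(2)$ we have $\omega=c_0(yz)^2+c_1\lvert x\eta\rvert^2$. Automorphisms multiply $(c_0,c_1,\gamma)$ by $(\nu^4,\nu^2,\nu^2)$ with $\nu>0$.
- For $\mathfrak r_{3,-1}$ we have $\omega=c_0(yz)^2+c_1\,xy\cdot xz$. The factors are $(f^2,f,f)$ with $f\ne0$.
- For $\mathfrak r_{3,-2}$ we have $H^3=0$, and $H^2_\mu\ne0$ only for $\mu=-2x,x,-x$. Thus $\omega=c\,xz\cdot yz$, and rescaling $y$ normalises $c\neq0$.

In all three cases $(A_1)$ means $(\omega,\gamma)\ne0$ by Lemma 4.2, and automorphisms send $x$ to $\pm x$. Discarding the indices above 4 gives the table. ∎

For the rest of this section $\dim\mathfrak m=4$. The index is then 4 and $\mathfrak a$ is Euclidean.

### 4.3 The case $\mathfrak m=\mathbb R^4$

Let $W\subset\Lambda^2\mathfrak m^*$ be the support of $\omega$. It carries the Euclidean product for which $\omega$ is the sum of the squares of an orthonormal basis. Put
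$$\theta_1^\pm=tx\pm yz,\qquad\theta_2^\pm=ty\pm zx,\qquad\theta_3^\pm=tz\pm xy,$$
$$\nu_0=0,\qquad\nu_1=(tz)^2,\qquad\nu_2=(tz)^2+(ty)^2.$$

**Proposition 4.2.** *The cores of index 4 over $\mathbb R^4$ are:*

1. $\omega=(xy)^2$, $\gamma=xzt$;
2. $\omega=(xy)^2+(xz)^2$, $\gamma=yzt$;
3. $\omega=(xy)^2+(xz)^2+(xt)^2$, $\gamma\in\{0,yzt\}$;
4. $\omega=\sum_{i\le p}a_i(\theta_i^+)^2+\sum_{i\le q}b_i(\theta_i^-)^2+\nu_s$, $\gamma=0$.

*In item 4, $s\geq0$ and $1\le p,q\le3-s$. The sequences $a,b$ are positive and non-increasing with sum 1, and they are taken up to interchange. The group $H$ consists of the linear maps that act orthogonally on $W$ and fix $\gamma$ modulo $W\wedge\mathfrak m^*$.*

*Proof.* The wedge product is a form of signature $(3,3)$ on $\Lambda^2\mathfrak m^*$, and $SL_4$ acts through $SO_0(3,3)$ (Klein's correspondence). Diagonalise the restriction of this form to $W$ in an orthonormal basis, with eigenvalues $c_i$. The cup condition is $\sum c_i=0$. Condition $(A_0)$ fails if and only if some $K\ne0$ has $\iota_KW=0$ and $\iota_K\gamma\in W$. Finally, $\gamma$ is taken in $\Lambda^3\mathfrak m^*/(W\wedge\mathfrak m^*)$, which is dual to $\{\xi\in\mathfrak m^*:\xi\wedge W=0\}$.

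Suppose that some $c_i\ne0$. Then $W$ is not isotropic, so $(A_0)$ holds and $\gamma\equiv0$. Let $p,q,s$ count the positive, negative and zero eigenvalues. Then $p,q\ge1$, $p+s\le3$ and $q+s\le3$.

By Witt's theorem, two tensors with the same eigenvalues are conjugate under $O(3,3)$. The reflections in a positive and a negative eigenvector fix $\omega$ and generate the component group. So the two tensors are conjugate under $SL_4$. The rest of $GL_4$ multiplies all $c_i$ by a common non-zero factor. This gives item 4.

If $W$ is isotropic, then either $W=\Lambda^2U$ for a hyperplane $U$, or $W\subset x\wedge\mathfrak m^*$ after a change of basis. In the first case $\gamma\equiv0$ and $(A_0)$ fails. It also fails for $W=0$, because every 3-form has a kernel.

Otherwise $\omega$ is as in item 1, 2 or 3. The quotient containing $\gamma$ is spanned by $xzt,yzt$ in item 1, and by $yzt$ in items 2 and 3. The stabiliser of $\omega$ is transitive on its non-zero elements. Condition $(A_0)$ excludes exactly $\gamma=0$ in items 1 and 2. ∎

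### 4.4 The other nilpotent cases

These are $\mathfrak h(1)\oplus\mathbb RT$ and $\mathfrak n_4=\{[X,Y]=Z,\ [X,Z]=T\}$. In both cases $\mathfrak a$ is a trivial module. In the tables, $H$ consists of the invertible maps
$$x\mapsto px,\qquad y\mapsto qy+sx,\qquad t\mapsto\delta t+ex+fy$$
subject to the listed conditions. For $\mathfrak n_4$ the formula for $t$ is omitted.

**Proposition 4.3.** *The cores of index 4 over $\mathfrak h(1)\oplus\mathbb R$ are*

| $\omega$ | $\gamma$ | $H$ |
|---|---|---|
| $(xz)^2$ | $yzt$ | $p^2q=\pm1$, $pq^2\delta=1$ |
| $(xz)^2+(xt)^2$ | $0$ | $p^2q=\pm1$, $p\delta=\pm1$ |
| $(xz)^2+(xt)^2$ | $yzt$ | $q=\pm1$, $p=\delta=\pm1$ |
| $(xz)^2+(yt)^2$ | $0$ | $p^2q=\pm1$, $q\delta=\pm1$, $s=e=0$ |
| $(xz)^2+(xt)^2+(yt)^2$ | $0$ | $p,q,\delta\in\{\pm1\}$, $s=e=0$ |

*and those with $\gamma=0$ and*
$$\omega=(xz+m\,xt)^2+(yz-m\,yt)^2+Q_{11}(xt)^2+2Q_{12}\,xt\cdot yt+Q_{22}(yt)^2 .$$
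*Here either $m=1$, $Q_{11}\ge Q_{22}\ge0$, $0\le Q_{12}\le\sqrt{Q_{11}Q_{22}}$, or $m=0$, $Q=\operatorname{diag}(1,r)$, $0\le r\le1$. For these cores put $M=\operatorname{diag}(m,-m)$. Then $H$ acts by $g\in O(2)$ on $\langle x,y\rangle$ and by $t\mapsto\delta t+ex+fy$, subject to $\delta=\pm1$, $\delta\det(g)\,g^\top Mg=M$ and $g^\top Qg=Q$.*

*Proof.* We have $dz=-xy$, $H^2=\langle xz,yz,xt,yt\rangle$ and $H^3=\langle xyz,xzt,yzt\rangle$. Write
$$\alpha=xzA_1+yzA_2+xtB_1+ytB_2,$$
and regard $A,B$ as linear maps $\mathbb R^2\to\mathfrak a$. The cup condition says that $A^\top B$ is symmetric. By Lemma 4.1, $(A_1)$ says that $A\ne0$.

An automorphism acts by some $g\in GL_2$ on $\langle x,y\rangle$, and by $t\mapsto\delta t$, $z\mapsto\det(g)z+ct$ up to arbitrary terms in $x,y$. It replaces $(A,B)$ by
$$\big(\det(g)Ag,\ (\delta B+cA)g\big).$$

*Rank $A=2$.* Here $[\alpha]\cup H^1=H^3$, so $\gamma=0$. Normalise $A^\top A=1$, which leaves $g\in O(2)$. Write $B=AM+C$ with $A^\top C=0$, and put $Q=C^\top C$. A unique choice of $c$ makes the symmetric matrix $M$ traceless. The remaining action is
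$$(M,Q)\mapsto(\delta\det(g)\,g^\top Mg,\ \delta^2g^\top Qg).$$
Condition $(A_0)$ fails only for $M=Q=0$. Diagonalising $M$, or $Q$ if $M=0$, gives the normal forms and their stabilisers.

*Rank $A=1$.* Normalise $A_2=0$ and $\lvert A_1\rvert=1$. The remaining automorphisms have the form used in the table, with $p^2q=\pm1$. They act by
$$B_1\mapsto pcA_1+p\delta B_1+s\delta B_2,\qquad B_2\mapsto q\delta B_2 .$$
The cup condition is $B_2\perp A_1$. So we can make $A_1,B_1,B_2$ pairwise orthogonal, with $\lvert B_1\rvert,\lvert B_2\rvert\in\{0,1\}$. To preserve this we need $c=0$, and $s=0$ if $B_2\ne0$.

Modulo $[\alpha]\cup H^1=\langle xyz,xzt\rangle$ we have $\gamma=c_0\,yzt$. In (4.1), $\theta$ is $-z$ times the coefficient of $xy$ in $S^*\alpha$. The $B_2$-component of that coefficient is $-qeB_2$. Hence
$$c_0\mapsto pq^2\delta\,c_0+q^2\delta e\lvert B_2\rvert^2 .$$
If $B_2\ne0$, we reach $c_0=0$, and the stabiliser has $e=0$. If $B_2=0$, we reach $c_0\in\{0,1\}$. Condition $(A_0)$ fails only for $B=0$, $c_0=0$. ∎

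**Proposition 4.4.** *The cores of index 4 over $\mathfrak n_4$ are*

| $\omega$ | $\gamma$ | $H$ |
|---|---|---|
| $(xt)^2$ | $0$ | $p^3q=\pm1$ |
| $(xt)^2$ | $yzt$ | $p=q=\pm1$ |
| $(xt)^2+(yz)^2$ | $0$ | $p,q\in\{\pm1\}$, $s=0$ |

*Proof.* We have $dz=-xy$, $dt=-xz$, $H^2=\langle xt,yz\rangle$ and $H^3=\langle xzt,yzt\rangle$. The cup condition gives $\omega=a(xt)^2+b(yz)^2$. The only eigenline in $\mathfrak m'$ is $R_2=\mathbb RT$, which is also the centre. So the datum is balanced if and only if $a>0$. The automorphisms are
$$x\mapsto px,\quad y\mapsto qy+sx,\quad z\mapsto pqz+vy+ux,\quad t\mapsto p^2qt+pvz+ey+fx .$$
They satisfy
$$S^*(xt)=p^3q\,xt-d(p^2v\,t+pe\,z),\qquad S^*(yz)=pq^2\,yz-d\big(spq\,t+(sv-qu)z\big).$$
So we can take $a=1$ and $b\in\{0,1\}$. The stabiliser is given by $p^3q=\pm1$, together with $pq^2=\pm1$ if $b=1$.

Here $[\alpha]\cup H^1=0$. Write $\gamma=c_1\,xzt+c_2\,yzt$. Formula (4.1) gives
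$$c_2\mapsto p^3q^3c_2+b\,p^2q^3s,\qquad c_1\mapsto-p^4q\,e+(\text{terms independent of }e).$$
Thus $e$ removes $c_1$, whatever the other entries are. If $b=1$, then $s$ removes $c_2$. If $b=0$, we scale $c_2$ to 0 or 1. ∎

### 4.5 The non-nilpotent case with $\dim\mathfrak m'\le2$

Here $T$ spans the centre. In the table, $H$ consists of the maps $x\mapsto x$, $t\mapsto\delta t+ex$ with $\delta\neq0$, subject to the listed conditions.

**Proposition 4.5.** *The cores of index 4 with $\mathfrak m$ four-dimensional, solvable, non-nilpotent and $\dim\mathfrak m'\le2$ are the following.*

| $\mathfrak m$ | $\omega$ | $\gamma$ | $H$ |
|---|---|---|---|
| $\mathfrak r_{3,-1}\oplus\mathbb R$ | $(xt)^2+(yz)^2$ | $0$ | $\delta=\pm1$ |
| | $(xt)^2$ | $xyz$ | $\delta=\pm1$ |
| | $(xt)^2$ | $tyz$ | $\delta=\pm1$, $e=0$ |
| | $0$ | $tyz$ | $e=0$ |
| $\mathfrak n(2)\oplus\mathbb R$ | $\omega_{a,b,h}$ | $0$ | $\delta=\pm1$, $e=0$ |
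| | $a(xt)^2+(yz)^2+\lvert\eta t\rvert^2$, $a\ge0$ | $0$ | $\delta=\pm1$, $e=0$ |
| | $(xt)^2+\lvert\eta t\rvert^2$ | $c\,xyz$, $c\in\mathbb R$ | $\delta=\pm1$, $e=0$ |
| | $\lvert\eta t\rvert^2$ | $\pm xyz$ | $\delta=\pm1$, $e=0$ |
| | $\lvert\eta t\rvert^2$ | $0$ | $e=0$ |
| | $(xt)^2+(yz)^2+r\lvert\eta x\rvert^2$, $r\ge0$ | $0$ | $\delta=\pm1$ |
| | $(xt)^2+\lvert\eta x\rvert^2$ | $c\,tyz$, $c\ge0$ | $\delta=\pm1$, $\delta c=c$ |
| | $\lvert\eta x\rvert^2$ | $tyz$ | $\delta=1$ |
| | $(xt)^2$ | $\pm xyz$ | $\delta=\pm1$ |
| | $(xt)^2$ | $tyz$ | $\delta=1$, $e=0$ |
| | $0$ | $tyz$ | $\delta>0$, $e=0$ |

*Here $a,b\ge0$, $0\le h\le1$, $4h^2\le ab$, and*
$$\omega_{a,b,h}=a(xt)^2-4h\,xt\cdot yz+b(yz)^2+\lvert\eta\wedge(x+iht)\rvert^2+(1-h^2)\lvert\eta t\rvert^2 .$$

*Proof.* Theorem 2.2 leaves three Lie algebras, all diagonal. For $\mathfrak r_{3,-2}\oplus\mathbb R$ and Euclidean $\mathfrak a$, the form $\alpha$ is a multiple of $xt$ and $\gamma=0$. So $(A_1)$ fails. For the other two, $H^2_0=\langle xt,yz\rangle$ and $H^3=\langle xyz,tyz\rangle$.

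*The algebra $\mathfrak r_{3,-1}\oplus\mathbb R$.* The module $\mathfrak a$ is trivial, and the cup condition gives $\omega=a(xt)^2+b(yz)^2$. Automorphisms act by $x\mapsto\pm x$, $t\mapsto\delta t+ex$, $yz\mapsto f\,yz$, with independent parameters.

If $b>0$, then $\gamma\equiv0$, and $(A_0)$ requires $a>0$. If $b=0$, then $[\alpha]\cup H^1=0$, and $(A_1)$ requires $\gamma\ne0$. We normalise $\gamma$ to $xyz$ or $tyz$. Condition $(A_0)$ excludes only $a=0$, $\gamma=xyz$.

*The algebra $\mathfrak n(2)\oplus\mathbb R$.* In addition, $H^2_{ix}=\langle\eta x,\eta t\rangle$. Thus $\mathfrak a=\mathfrak a^{\mathfrak m}\oplus E$, where $\rho(X)=i$ is a complex structure on $E$, and
$$\alpha=xt\,A+yz\,B+\eta\wedge(xu+tv),\qquad A,B\in\mathfrak a^{\mathfrak m},\quad u,v\in E .$$
Put $h=\langle iu,v\rangle$. Expanding gives
$$\tfrac12\langle\alpha\wedge\alpha\rangle=(\langle A,B\rangle+2h)\,xtyz,\qquad\langle\alpha\wedge\eta w\rangle=2\big(\langle iu,w\rangle x+\langle iv,w\rangle t\big)yz\quad(w\in E).\tag{4.4}$$
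So the cup condition is $\langle A,B\rangle=-2h$. The subspace $[\alpha]\cup H^1$ is all of $H^3$ if $B\ne0$. Otherwise it is given by the second formula.

Up to inner automorphisms, the automorphisms fixing $x$ are $t\mapsto\delta t+ex$, $\eta\mapsto\nu\eta$ with $\nu>0$. They act by
$$(A,B,u,v)\mapsto(\delta A,\ \nu^2B,\ \nu(u+ev),\ \nu\delta v).$$
One further generator is $(x,t,z)\mapsto(-x,-t,-z)$. It acts as $-1$ on $H^1$ and changes the sign of $h$. It fixes $H^3$, the four lengths and $\langle u,v\rangle$.

Let $v\ne0$. The datum is then balanced. Normalise $\langle u,v\rangle=0$ and $\lvert v\rvert=1$, which leaves $e=0$ and $\delta=\pm\nu^{-1}$. We have $\gamma\equiv0$ unless $B=u=0$, in which case $\gamma\equiv c\,xyz$. The remaining action is
$$(\lvert u\rvert^2,\lvert B\rvert^2,\lvert A\rvert^2,c,h)\mapsto(\nu^2\lvert u\rvert^2,\ \nu^4\lvert B\rvert^2,\ \nu^{-2}\lvert A\rvert^2,\ \nu^2c,\ \pm\nu h).$$
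Make $h\ge0$, and scale the first non-zero entry to absolute value 1. This gives the first five rows for $\mathfrak n(2)\oplus\mathbb R$. The bounds on $h$ are the Cauchy–Schwarz inequalities.

Let $v=0$, so that $h=0$. Condition $(A_0)$ fails exactly when $A=0$ and $\gamma$ is congruent to a multiple of $xyz$.

- If $B\ne0$, then $\gamma\equiv0$, and we scale to $\lvert A\rvert=\lvert B\rvert=1$.
- If $B=0\ne u$, we scale to $\lvert u\rvert=1$. Then $\gamma\equiv c\,tyz$, and $\delta$ multiplies both $A$ and $c$.
- If $B=u=0$, then $(A_1)$ requires $\gamma\ne0$, and $\gamma$ normalises to $\pm xyz$ or $tyz$.

These are the last six rows. ∎

### 4.6 The case $\dim\mathfrak m'=3$

Write $\mathfrak m=\mathbb RX\ltimes\mathfrak n$ with $\mathfrak n=\mathfrak m'$, and put $D=\operatorname{ad}X|_{\mathfrak n}$. Automorphisms permute the non-zero weights, so $H=\{\pm1\}$.

**Proposition 4.6.** *The cores of index 4 with $\mathfrak m$ four-dimensional, solvable and $\dim\mathfrak m'=3$ are the following.*

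1. *$\mathfrak n=\mathbb R^3$, and $D$ is semi-simple with characteristic polynomial $\lambda^3+r\lambda-1$, $r\in\mathbb R$. Here $\omega=0$ and $\gamma=y_1y_2y_3$.*
2. *$[X,Y]=Y$, $[X,Z_1]=-Z_1+rZ_2$, $[X,Z_2]=-rZ_1-Z_2$, $r\ge0$. Here $\omega=\lvert y\wedge(z_1+iz_2)\rvert^2$ and $\gamma=0$.*
3. *The Lie algebra of item 2 with $r=0$. Here $\omega=(yz_1)^2$ and $\gamma=xyz_2$.*
4. *$[Y_1,Y_2]=Z$, and $D=\operatorname{diag}(1,-2,-1)$ on $Y_1,Y_2,Z$. Here $\omega=(y_1z)^2$ and $\gamma=0$.*
5. *$[Y_1,Y_2]=Z$, $[X,Y_1]=Y_2$, $[X,Y_2]=-Y_1$. With $\zeta=y_1+iy_2$, here $\omega=\lvert\zeta z\rvert^2+r\lvert\zeta x\rvert^2$, $r\ge0$, and $\gamma=0$.*

*Proof.* The ideal $\mathfrak n$ is $\mathbb R^3$ or $\mathfrak h(1)$, and $D$ is invertible on $\mathfrak n/\mathfrak n'$.

*Abelian $\mathfrak n$, with $D$ not semi-simple.* All eigenvalues are real, so $\mathfrak a$ is trivial. The last non-zero $R_j$ is a line spanned by some $K=(D-\kappa)K'$, with $K'$ in the generalised $\kappa$-eigenspace. For weight reasons, $\alpha(X,K)=0$, and $\alpha(K,\cdot)$ can be non-zero only on the generalised $(-\kappa)$-eigenspace. That space has dimension at most 1. For $V$ in it, the cocycle identity gives
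$$\alpha(K,V)=\alpha(DK',V)+\alpha(K',DV)=0 .$$
So $K$ is not detected, and $(A_j)$ fails by Lemma 4.1.

*Abelian $\mathfrak n$, with $D$ semi-simple.* Now $\mathfrak m$ is diagonal with zero centre, so only $(A_1)$ has to be checked.

If $\operatorname{tr}D=0$, then no eigenvalue and no sum of two eigenvalues is imaginary. Hence $\mathfrak a=0$ and $H^3=\langle y_1y_2y_3\rangle$, and $(A_1)$ means $\gamma\ne0$. Scaling to $\det D=1$ gives item 1.

Let $\operatorname{tr}D\ne0$, so that $\gamma$ vanishes on $\Lambda^3\mathfrak n$. By Lemma 4.2, for each real eigenvalue $\kappa$ there must be another eigenvalue with real part $-\kappa$. After scaling, the eigenvalues are therefore $1,-1\pm ir$ with $r\ge0$.

For $r>0$ we have $H^3=0$, and the only classes of imaginary weight in degree 2 are $y\wedge(z_1\pm iz_2)$. So $(A_1)$ means $\omega\ne0$, which gives item 2.

For $r=0$ we have $H^2_0=\langle yz_1,yz_2\rangle$ and $\gamma=x\wedge\beta$. Here $\beta\in H^2_0$ is taken modulo the support $W$ of $\omega$. By Lemma 4.2, $(A_1)$ means $W+\mathbb R\beta=H^2_0$. The group $GL_2$ acting on $z_1,z_2$ reduces this to item 2 or 3.

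*The case $\mathfrak n=\mathfrak h(1)$.* The only eigenline in $\mathfrak n$ is $\mathbb RZ$. It is the last non-zero $R_j$ and contains the centre of $\mathfrak m$. So the datum is balanced if and only if $Z$ is detected.

If $\alpha$ vanishes on $\mathfrak n\times\mathfrak n$, then $d\alpha(X,Y_1,Y_2)=0$ gives $\iota_Z\alpha=0$. Hence $[\alpha]$ must restrict non-trivially to $\mathfrak n$. Let $\kappa_1,\kappa_2$ be the eigenvalues of $D$ on $\mathfrak n/\mathfrak n'$. The weights of $H^2(\mathfrak n)=\langle y_1z,y_2z\rangle$ are $2\kappa_1+\kappa_2$ and $\kappa_1+2\kappa_2$, and one of them must be imaginary. Up to scale and order, $(\kappa_1,\kappa_2)$ is then $(1,-2)$ or $(i,-i)$. Changing $X$ by an element of $\mathfrak n$ gives the Lie algebra of item 4 or 5.

In item 4, the only class of imaginary weight in degree 2 is $y_1z$. The space $H^3=\langle xy_1z\rangle$ equals $[\alpha]\cup H^1$.

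In item 5, we have $H^2_0=0$, $H^2_{ix}=\langle\zeta x,\zeta z\rangle$ and $H^3=\langle zy_1y_2\rangle$. Write $\alpha=\zeta\wedge(xu+zv)$. Then $Z$ is detected if and only if $v\ne0$. As in (4.4), the cup condition is $\langle iu,v\rangle=0$, and $[\alpha]\cup H^1=H^3$.

Up to inner automorphisms and the sign change of $x,y_2,z$, the automorphisms are $\zeta\mapsto\nu\zeta$, $z\mapsto\nu^2z+ex$. They replace $(u,v)$ by $(\nu(u+ev),\nu^3v)$. So we reach $\langle u,v\rangle=0$ and $\lvert v\rvert=1$, and $r=\lvert u\rvert^2$ is the remaining invariant. ∎

## 5 Metric Lie algebras of index 4

### 5.1 The non-solvable case

Let $\mathfrak s$ be $\mathfrak{sl}(2,\mathbb R)$ or $\mathfrak{su}(2)$, with Killing form $B$. For $c\in\mathbb R$ put $\mathfrak s_c=(\mathfrak s,0,0,cB([\cdot,\cdot],\cdot))$.

A Euclidean module of $\mathfrak{su}(2)\oplus\mathbb R$ without invariants is a sum of two kinds of summands. The first are non-trivial real irreducible $\mathfrak{su}(2)$-modules. The second are modules $V_{j,\lambda}$ with $j\ge1$ and $\lambda>0$. Here $V_{j,\lambda}$ is the irreducible complex $\mathfrak{su}(2)$-module of dimension $j$, on which $1\in\mathbb R$ acts as $i\lambda$.

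**Proposition 5.1.** *The indecomposable balanced data of index 4 with non-solvable $\mathfrak l$ are:*

1. *$\mathfrak{sl}(2,\mathbb R)_c[0,\mathfrak b]$, where $\mathfrak b$ is the adjoint module with the Killing form;*
2. *$\mathfrak{su}(2)_c[1,\mathfrak b]$, where $\mathfrak b$ is Euclidean without invariants and contains some $V_{j,\lambda}$ with $j\ge2$.*

*The number $c\in\mathbb R$ is an invariant. In item 2, the module $\mathfrak b$ is determined up to a common positive factor in the $\lambda$'s.*

*Proof.* A non-solvable $\mathfrak m$ of dimension at most 4 is $\mathfrak s$ or $\mathfrak s\oplus\mathbb R$. In both cases $H^2(\mathfrak m,\mathfrak a)=0$ for semi-simple $\mathfrak a$, and $H^3(\mathfrak m)=\Lambda^3\mathfrak s^*$. So a core has $\mathfrak a=0$, and $(A_0)$ excludes $\mathfrak s\oplus\mathbb R$. The cores are thus the $\mathfrak s_c$. They have index 3, and automorphisms fix $c$.

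If $k=0$, then $\mathfrak b$ has index 1 and no invariants. This is impossible for $\mathfrak{su}(2)$, because a compact connected group fixes a timelike vector. For $\mathfrak{sl}(2,\mathbb R)$, a non-trivial orthogonally indecomposable module is of one of two types. Either it is irreducible of dimension $2j+1$ and index $j$ or $j+1$, or it is twice an even-dimensional irreducible module and has index at least 2. Only item 1 remains.

If $k=1$, then $\mathfrak b$ is Euclidean, and $\mathfrak{sl}(2,\mathbb R)$ would act trivially on it. Lemma 3.2 and Theorem 3.1(b) now give item 2. ∎

### 5.2 Summary

Let $\mathfrak l=\mathfrak m\oplus\mathbb R^k$ be solvable. By [KO06, Proposition 7.2], a semi-simple orthogonal module without invariants is uniquely a sum of the following blocks. Here $\lambda,\mu\in H^1(\mathfrak l)$ are non-zero, and each is determined up to sign.

| block | weights | index |
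|---|---|---|
| positive plane | $\pm i\lambda$ | 0 |
| Lorentzian plane | $\pm\mu$ | 1 |
| negative plane | $\pm i\lambda$ | 2 |
| $\mathbb R^{2,2}$ | $\pm\mu\pm i\lambda$ | 2 |

For a core with group $H$, let $\widehat H$ be the group of all linear automorphisms of $H^1(\mathfrak l)$ that preserve $H^1(\mathfrak m)$ and restrict to an element of $H$. It acts on lists of blocks.

Call $\mathfrak b$ *linked* if there is no decomposition $H^1(\mathfrak l)=U_1\oplus U_2$ into non-zero subspaces such that $H^1(\mathfrak m)\subset U_1$ and every weight of $\mathfrak b$ lies in $U_1\otimes\mathbb C$ or $U_2\otimes\mathbb C$. For $k=0$ this condition is void.

There is one exception to this definition. For the core of Proposition 4.2(4) with $p=q=1$ and $s=0$, we have $\omega=2(tx)^2+2(yz)^2$. In this case *linked* means that some $\lambda$ lies in neither $\langle t,x\rangle$ nor $\langle y,z\rangle$.

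**Theorem 5.1.** *The indecomposable metric Lie algebras of index 4 are the following.*

(I) *The simple algebras: $\mathfrak{su}(2,1)$ with a non-zero multiple of the Killing form, $\mathfrak{so}(3,2)$ with a positive multiple, and $\mathfrak{so}(4,1)$ with a negative multiple.*

(II) *The algebras $\mathfrak d(D)$ for the data $D$ of Proposition 5.1.*

(III) *The solvable algebras $\mathfrak d(\mathfrak c[k,\mathfrak b])$, where $\mathfrak b$ is a linked sum of blocks and $\mathfrak c$, $k$ are as in the table.*

| index of $\mathfrak c$ | $\mathfrak c$ | $(k,\operatorname{ind}\mathfrak b)$ |
|---|---|---|
| 0 | the zero core | $(1,3),(2,2),(3,1),(4,0)$ |
| 2 | Proposition 4.1 | $(0,2),(1,1),(2,0)$ |
| 3 | Proposition 4.1 | $(0,1),(1,0)$ |
| 4 | Propositions 4.1–4.6 | $(0,0)$ |

*Two algebras in* (III) *are isomorphic if and only if they have the same core and the same $k$, and their lists of blocks lie in one $\widehat H$-orbit. Apart from these and the rescalings in Proposition 5.1, there are no isomorphisms within the list.*

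*Proof.* Let $\mathfrak g$ be simple. If $\mathfrak g$ is complex, its index equals its complex dimension, which is never 4. Otherwise the form is a multiple of the Killing form. The index is then $\dim\mathfrak k$ or $\dim\mathfrak p$ for a Cartan decomposition $\mathfrak g=\mathfrak k\oplus\mathfrak p$, according to the sign of the multiple. In Cartan's list, $\dim\mathfrak k=4$ only for $\mathfrak{su}(2,1)$ and $\mathfrak{so}(3,2)$, and $\dim\mathfrak p=4$ only for $\mathfrak{su}(2,1)$ and $\mathfrak{so}(4,1)$. This gives (I).

If $\mathfrak g$ is not simple, Theorems 2.1 and 3.1 give $\mathfrak g\cong\mathfrak d(\mathfrak c[k,\mathfrak b])$ with $\operatorname{ind}\mathfrak c+k+\operatorname{ind}\mathfrak b=4$. The non-solvable case is Proposition 5.1, and Section 4 lists all solvable cores.

A non-zero core has index at least 2, and there is only one of index 2. So the only decomposable core is the sum of two copies of that one, which is the exception above. Its decomposition is unique, since $tx$ and $yz$ span the only lines of decomposable forms in $W$. Lemma 3.2 therefore says that the datum is balanced and indecomposable exactly when $\mathfrak b$ is a linked sum of blocks.

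Finally, any automorphism of the core extends to $\mathfrak l$, with arbitrary components in $\operatorname{Hom}(\mathfrak m/\mathfrak m',\mathbb R^k)$ and $GL_k$. The map $-1$ fixes every list of blocks. Hence the isomorphism criterion is Theorem 3.1(b). ∎

The list in index 4 has at most four continuous parameters in the core, attained in Proposition 4.2(4). By Theorem 3.2, a list in index 5 needs a family with at least 25.
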